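\documentclass[10pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate]{label=(\roman*)}

\theoremstyle{plain}
\newtheorem{theoA}{Theorem}
\renewcommand{\thetheoA}{\Alph{theoA}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{hyp}[prop]{Hypothesis}
\newtheorem{notation}[prop]{Notation}
\numberwithin{equation}{section}

\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bK}{\mathbf K}
\newcommand{\bL}{\mathbf L}
\newcommand{\bM}{\mathbf M}
\newcommand{\bT}{\mathbf T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
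\newcommand{\ZZ}{\mathbb Z}
\newcommand{\sR}{{}^*\!R}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Uch}{Uch}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\bl}{bl}
\DeclareMathOperator{\Br}{Br}

\title{\bf A short route to equivariant\\ generalized Harish-Chandra theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Rossi's equivariant parametrization of $e$-Harish-Chandra series in groups with connected centre. It rests on Lusztig's original Jordan decomposition, the Mackey formula and standard results on unipotent characters. The main step is an elementary rigidity lemma for integer matrices. We then give a short proof of Rossi's theorem on block isomorphisms of character triples and remove one of its hypotheses.
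\end{abstract}

\tableofcontents

\section{Introduction}

Generalized Harish-Chandra theory sorts the characters of a finite reductive group into series by means of Lusztig induction. For unipotent characters it is due to Fong--Srinivasan \cite{FS86} and Brou\'e--Malle--Michel \cite{BMM93}, and each series is labelled by the characters of a relative Weyl group. Rossi \cite{Ros22} extended this labelling to non-unipotent series and used it to approach the inductive condition for Dade's Conjecture. Our purpose is to obtain these results with much less machinery.

Let $\bG$ be a connected reductive group in characteristic $p$, with a Frobenius endomorphism $F$ defining an $\mathbb F_q$-structure. Let $\ell\ne p$ be a prime and $e$ the order of $q$ modulo $\ell$, or modulo $4$ when $\ell=2$. For an $e$-cuspidal pair $(\bL,\lambda)$ of an $F$-stable Levi subgroup $\bK$, write $\cE(\bK^F,(\bL,\lambda))$ for the set of constituents of $R_\bL^\bK\lambda$, and put $W_\bK(\bL,\lambda)=N_\bK(\bL,\lambda)^F/\bL^F$. The bijective endomorphisms of $\bK$ commuting with $F$ generate a group $\Aut(\bK,F)$, whose image in $\Aut(\bK^F)$ is denoted by $\Aut_{\mathbb F}(\bK^F)$. The following is \cite[Theorem A]{Ros22}.

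\begin{theoA}\label{thm:A}
Suppose that $Z(\bG)$ is connected and that $[\bG,\bG]$ is simple of type other than $E_6$, $E_7$, $E_8$. For all $F$-stable Levi subgroups $\bK$ of $\bG$ and all $e$-cuspidal pairs $(\bL,\lambda)$ of $\bK$ one can choose bijections
\[I^\bK_{(\bL,\lambda)}:\Irr(W_\bK(\bL,\lambda))\to\cE(\bK^F,(\bL,\lambda))\]
with the following properties.
\begin{enumerate}
\item ${}^\sigma\big(I^\bK_{(\bL,\lambda)}(\eta)\big)=I^\bK_{{}^\sigma(\bL,\lambda)}({}^\sigma\eta)$ for $\sigma\in\Aut(\bK,F)$. In particular $I^\bK_{(\bL,\lambda)}$ is equivariant under $\Aut_{\mathbb F}(\bG^F)_{\bK,(\bL,\lambda)}$.
\item $I^\bK_{(\bL,\lambda)}(\eta)(1)_\ell=|\bK^F:N_\bK(\bL,\lambda)^F|_\ell\,\lambda(1)_\ell\,\eta(1)_\ell$.
\item Let $\wh z$ be the linear character of $\bK^F$ attached to $z\in Z(\bK^{*F})$. Then $\lambda\wh z$ is $e$-cuspidal, $W_\bK(\bL,\lambda\wh z)=W_\bK(\bL,\lambda)$ and $I^\bK_{(\bL,\lambda\wh z)}(\eta)=I^\bK_{(\bL,\lambda)}(\eta)\,\wh z$.
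\end{enumerate}
\end{theoA}

Like Rossi, we transport the unipotent theorem of \cite{BMM93} through Jordan decomposition. In \cite{Ros22} the transport is justified by quoting the Digne--Michel normalization of Jordan decomposition \cite[Theorem 7.1]{DM90}, its equivariance \cite[Theorem 3.1]{CS13}, its commutation with Lusztig induction \cite[Theorems 4.7.2 and 4.7.5]{GM20}, and a cuspidality criterion \cite[Proposition 1.10]{CE99}. That proof also needs an extension of \cite[Theorem 3.4]{CS13} and the degree formula in terms of cyclotomic Hecke algebras \cite[Theorem 4.2]{Mal07}. We use none of these six results. They are replaced as follows.
\begin{itemize}
\item Unless the semisimple parameter is central, its centralizer is classical. Jordan decomposition is then unique, so it needs no normalization and is automatically equivariant.
\item Commutation with Lusztig induction follows by comparing the sums of the squares of the entries of two matrices. Recognizing an induced character from its norm and its uniform projection is an established method, see \cite{BMM93,Eng13,GM20,Mal20}. What appears to be new is to treat the whole matrix at once, using rows wherever columns are inconvenient. Only single irreducible characters then have to be recognized, and no exceptional configurations arise.
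\item The degree formula follows from one residue computation, for all types and all $\ell$. The resulting congruence is close to \cite[Theorem 5.24]{BMM93}, and the passage to $\ell$-parts is in the spirit of \cite{Mal07}.
\end{itemize}
One inspection of cases remains, for graph automorphisms acting on unipotent series. It follows the pattern of \cite[Theorem 3.4]{CS13} and is carried out in Proposition \ref{prop:aut}. Equivariance under automorphisms and linear characters together has also been considered by Brough--Ruhstorfer \cite{BR23}.

For the application to the inductive conditions we adopt the setting of \cite{Ros22}. Let $\bG$ be simple and simply connected, let $\bG\le\wt\bG$ be a regular embedding, and put $G=\bG^F$ and $\wt G=\wt\bG^F$. Let $\cA$ be the group of field and graph automorphisms, acting on $\wt G$, so that $Y=\wt G\rtimes\cA$ induces $\Aut_{\mathbb F}(G)$ and $C_Y(G)=Z(\wt G)$. For an $e$-split Levi subgroup $\bL$ put $\wt\bL=\bL Z(\wt\bG)$, $N=N_G(\bL)$ and $\wt N=N_{\wt G}(\bL)$. Finally let $\cK=\Irr(\wt G/G)$.

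\begin{theoA}\label{thm:B}
Let $\bG$ be simple and simply connected of type other than $E_6$, $E_7$, $E_8$, and let $\ell\ge5$ be prime to $|Z(\bG)^F|$. Assume that:
\begin{enumerate}
\item every $\psi\in\Irr(N)$ extends to $\wt N_\psi$;
\item there is a $(Y_\bL\ltimes\cK)$-equivariant map $\Lambda$ sending each $e$-cuspidal $\wt\lambda\in\Irr(\wt\bL^F)$ to an extension of $\wt\lambda$ to $\wt N_{\wt\lambda}$;
\item every $\wt\bL^F$-orbit of $e$-cuspidal characters of $\bL^F$ contains a $\lambda$ such that
\begin{itemize}
\item[\rm(G)] each $\wt N_\lambda$-orbit in $\cE(G,(\bL,\lambda))$ contains a $\chi$ which extends to $G\cA_\chi$ and has $Y_\chi=\wt G_\chi\cA_\chi$;
\item[\rm(L)] each $\wt N_\lambda$-orbit in $\Irr(N\mid\lambda)$ contains a $\psi$ which extends to $(G\cA)_{\bL,\psi}$ and has $Y_{\bL,\psi}=\wt N_\psi(G\cA)_{\bL,\psi}$.
\end{itemize}
\end{enumerate}
Let $\lambda\in\Irr(\bL^F)$ be $e$-cuspidal, and suppose that the stabilizer in $\Out(G)$ of the $\wt G$-orbit of $\bl(\lambda)^G$ is abelian. Then there is an $\Aut_{\mathbb F}(G)_{(\bL,\lambda)}$-equivariant bijection $\Omega:\cE(G,(\bL,\lambda))\to\Irr(N\mid\lambda)$ which preserves $\ell$-defects and satisfies
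\[(X_\chi,G,\chi)\sim_G(X_{\bL,\chi},N,\Omega(\chi))\]
for all $\chi$. Here $X=G\rtimes\Aut_{\mathbb F}(G)$ and $\sim_G$ is the block isomorphism of \cite[Definition 3.6]{Spa17}.
\end{theoA}

This is \cite[Theorem D]{Ros22} without the assumption that $(\bL,\lambda)$ is $e$-Brauer--Lusztig-cuspidal. The descent from $\wt G$ to $G$ follows Sp\"ath \cite{Spa12}, as it does in \cite{Ros22}. The block-theoretic argument of \cite[Section 4.2]{Ros22} is replaced by Lemma \ref{lem:block}, which uses only the Brauer homomorphism. We do not revisit the by-product \cite[Theorem B]{Ros22}.

Section \ref{sec:prelim} states the results on reductive groups that we take from the literature for Theorem \ref{thm:A}. That theorem is proved in Section \ref{sec:param}, and Theorem \ref{thm:B} in Section \ref{sec:triples}.

\section{Preliminaries}\label{sec:prelim}

\begin{notation}
Levi subgroups and tori are $F$-stable. The Sylow $\Phi_e$-subtorus of a torus $\bT$ is $\bT_e$, and $Z_e(\bL)=Z^\circ(\bL)_e$. Thus $\bL$ is $e$-split in $\bK$ if $\bL=C_\bK(Z_e(\bL))$, and $\lambda\in\Irr(\bL^F)$ is $e$-cuspidal if its Lusztig restrictions to all proper $e$-split Levi subgroups of $\bL$ vanish. We write $\Uch(\bH)$ for the set of unipotent characters of $\bH^F$, $\pi$ for the orthogonal projection onto uniform functions, and $\varepsilon_\bH$ for the sign given by the $\mathbb F_q$-rank.
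\end{notation}

No group below has a component of type $E$. The Mackey formula therefore holds \cite{BM11} (see \cite{Cot26} for all types). In particular Lusztig induction does not depend on the parabolic subgroup, and it commutes with $\pi$.

\subsection{Unipotent characters}

Let $\bH$ be connected reductive. Its unipotent characters and their Lusztig induction are compatible with passage to the adjoint group, direct products and restriction of scalars. We use the following facts.

\medskip\noindent\textbf{(U1)} \cite[Theorem 3.2]{BMM93}. The series of the $\bH^F$-classes of unipotent $e$-cuspidal pairs $(\bM,\mu)$ partition $\Uch(\bH)$. For $e$-split $\bM'\ge\bM$, the map $R_{\bM'}^\bH$ sends $\cE(\bM'^F,(\bM,\mu))$ into $\ZZ\cE(\bH^F,(\bM,\mu))$. There is a bijection $\eta\mapsto\rho_\eta$ from $\Irr(W_\bH(\bM,\mu))$ to $\cE(\bH^F,(\bM,\mu))$ with $\langle R_\bM^\bH\mu,\rho_\eta\rangle=\pm\eta(1)$. We call any bijection with this last property \emph{admissible}.

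\medskip\noindent\textbf{(U2)} \cite[\S\S13.8, 13.9]{Car85}. The degree polynomial $D_\rho(x)$ of $\rho\in\Uch(\bH)$ divides the order polynomial of $[\bH,\bH]$ in $\mathbb Q[x]$.

\medskip\noindent\textbf{(U3)} (Lusztig; see \cite[Theorem 4.5.11]{GM20}.) Let $\bH$ be simple. An element of $\Aut(\bH,F)$ acts on $\Uch(\bH)$ through the symmetry it induces on the Coxeter graph. The action is trivial unless $\bH$ is split of type $D_{2n}$, $B_2$, $G_2$ or $F_4$. For $D_{2n}$ with $n\ge3$, the non-trivial orbits are the pairs labelled by degenerate symbols. In the other cases the non-trivial orbits of the full symmetry group have size $2$ (size $3$ for $D_4$), and there is one for each of the following degrees:
\begin{align*}
B_2:&\ \tfrac12x\Phi_4;\qquad G_2:\ \tfrac13x\Phi_3\Phi_6;\qquad D_4:\ x^2\Phi_3\Phi_6,\ x^6\Phi_3\Phi_6;\\
F_4:&\ \Phi_8\Phi_{12}\text{ times }\ \tfrac12x\Phi_4,\ \tfrac12x^{13}\Phi_4,\ x^3\Phi_4^2,\ x^9\Phi_4^2,\\
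&\ \tfrac18x^4\Phi_3^2\Phi_4^2,\ \tfrac18x^4\Phi_4^2\Phi_6^2,\ \tfrac14x^4\Phi_1^2\Phi_3^2\Phi_4,\ \tfrac14x^4\Phi_2^2\Phi_4\Phi_6^2.
\end{align*}

Call $\bH$ \emph{classical} if all its components have type $A$, $B$, $C$ or $D$ and no power of $F$ induces triality on a component. Levi subgroups of classical groups are classical.

\medskip\noindent\textbf{(U4)} \cite[Chapter 4]{Lus84}, \cite[Proposition 6.3]{DM90}. Let $\bH$ be classical. Then $\rho\mapsto\pi\rho$ is injective on $\Uch(\bH)$, and $\pi$ preserves the span of each family. Families in a product are products of families. Characters in type $A$ and characters with degenerate symbols form families of size one. Two non-degenerate symbols with equally many entries lie in the same family exactly when they have the same multiset of entries.

\medskip
Let $\bH$ be simple and classical. For any maximal torus, $F$ acts on the standard coordinates of the root system as $q$ times a signed permutation. Discarding the roots that involve the coordinates of one cycle, of length $d$ say, gives a proper Levi subgroup $\bM$, which we call \emph{elementary}. In type $B_n$, for example, it has type $(q^d\mp1).B_{n-d}$.

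\medskip\noindent\textbf{(U5)} (Asai; see \cite[(3.1), (3.2)]{FS86}, \cite{Mal20}.) Let $\bM$ be elementary in $\bH$ of type $B$, $C$ or $D$, and let $\mu\in\Uch(\bM)$ and $\rho\in\Uch(\bH)$ have non-degenerate symbols. Then $\langle R_\bM^\bH\mu,\rho\rangle=\pm1$ if the symbol of $\rho$ arises from that of $\mu$ by deleting an entry $y$ and inserting $y+d$, in the same row for a positive cycle and in the other row for a negative cycle. Otherwise the multiplicity is $0$.

\subsection{Duality and Jordan decomposition}\label{sec:dual}

\begin{hyp}\label{hyp}
The group $\bK$ is a Levi subgroup of a group $\bG$ as in Theorem \ref{thm:A}, $s\in\bK^{*F}$ is semisimple, and $\bH=C_{\bK^*}(s)$.
\end{hyp}

The group $\bH$ is connected because $Z(\bK)$ is.

\begin{lem}\label{lem:classical}
Under Hypothesis \ref{hyp}, $\bH$ is classical or $s$ is central in $\bK^*$.
\end{lem}

\begin{proof}
If $\bG$ is classical, $F$ acts through signed permutations of coordinates and $\bH$ is classical. Otherwise $\bG$ has type $G_2$, $F_4$ or $D_4$. The diagram of $\bH$ is a proper subdiagram of the extended diagram of $\bG^*$. Hence $\bH=\bG^*$, or all components of $\bH$ have type $A$, $B$ or $C$.
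\end{proof}

The Levi subgroups of $\bK$ form a category, a morphism $\bL_1\to\bL_2$ being a coset $\bL_2^Fg$ with $g\in\bK^F$ and ${}^g\bL_1\le\bL_2$. By Lang's theorem this category depends only on the Weyl group with its $F$-action, and the duality $\bL\mapsto\bL^*$ is an equivalence with the same category for $\bK^*$. Duality preserves $e$-split Levi subgroups and identifies $N_\bK(\bL)^F/\bL^F$ with $N_{\bK^*}(\bL^*)^F/\bL^{*F}$. It also matches the groups $\bL\cap{}^g\bL$ of the Mackey formula, since these are the maximal objects equipped with two morphisms to $\bL$. We may therefore index Levi subgroups and their class functions on the dual side, and conjugate them by elements of $\bK^{*F}$.

By the isogeny theorem, each $\sigma\in\Aut(\bK,F)_\bL$ has a dual $\sigma^*\in\Aut(\bK^*,F)_{\bL^*}$. We choose its direction so that $\sigma$ acts on the Deligne--Lusztig characters of $\bL^F$ and $\bK^F$ as $\sigma^*$ acts on the pairs $(\bT^*,s)$. The actions of $\sigma$ and $\sigma^*$ on $N_\bK(\bL)^F/\bL^F$ then agree. Multiplication by $\wh z$ replaces $s$ by $sz$.

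Let $s\in\bL^*$ and $\bM=C_{\bL^*}(s)$. By \cite[Theorem 4.23]{Lus84} there is a bijection $J:\cE(\bL^F,s)\to\Uch(\bM)$ such that the linear map $j=\varepsilon_\bL\varepsilon_\bM J$ satisfies
\begin{equation}\label{eq:J}
j\big(R_{\bT^*}^\bL(s)\big)=R_{\bT^*}^\bM(1)\quad\text{for all maximal tori }\bT^*\le\bM.
\end{equation}
Consequently
\begin{equation}\label{eq:Jdeg}
\lambda(1)/|\bL^F|_{p'}=(J\lambda)(1)/|\bM^F|_{p'}.
\end{equation}
Equation \eqref{eq:J} determines $\pi J\lambda$. So if $\bH$ is classical, then $J$ is \emph{unique} by (U4). In particular the maps $J$ commute with conjugation by $\bH^F$.

\section{Parametrization of $e$-Harish-Chandra series}\label{sec:param}

We first show that Jordan decomposition commutes with Lusztig induction. We then treat degrees and automorphisms for unipotent series, and finally combine the two.

\subsection{Rigidity of Lusztig induction}

Let $\bM$ and $\bH$ be classical. We regard a linear map $A:\ZZ\Uch(\bM)\to\ZZ\Uch(\bH)$ as an integer matrix, cut into blocks by the families of $\bM$ and $\bH$. Let $\|A\|^2$ be the sum of the squares of its entries. Call $A$ \emph{thin} if its entries lie in $\{0,\pm1\}$ and each block has either at most one non-zero entry in every column, or at most one in every row.

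\begin{lem}\label{lem:rigid}
Let $A,B:\ZZ\Uch(\bM)\to\ZZ\Uch(\bH)$ satisfy $\pi A=\pi B$, $A\pi=B\pi$ and $\|A\|=\|B\|$. If $A$ is thin, then $A=B$.
\end{lem}

\begin{proof}
Let $A_0$ and $B_0$ be corresponding blocks. By (U4), $\pi A_0=\pi B_0$ and $A_0\pi=B_0\pi$. As $\pi$ is symmetric, we may transpose if necessary and assume that each column of $A_0$ is $0$ or $\pm\rho$ with $\rho$ irreducible.

In the second case the corresponding column of $B_0$ is an integer vector with uniform projection $\pm\pi\rho$. Since $\pi$ preserves degrees, this vector is non-zero, so its norm is at least $1$. If the norm is $1$, the vector equals $\pm\rho$: its degree determines the sign, and (U4) determines the character. Thus $\|B_0\|\ge\|A_0\|$, with equality only if $B_0=A_0$. Now sum the squares over all blocks.
\end{proof}

A Levi subgroup of an arbitrary classical group is called \emph{elementary} if it is elementary in one $F$-simple factor, viewed as a restriction of scalars, and contains the other factors.

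\begin{lem}\label{lem:thin}
If $\bM$ is elementary in a classical group $\bH$, then $R_\bM^\bH$ is thin.
\end{lem}

\begin{proof}
Tensoring with an identity matrix preserves thinness, so let $\bH$ be simple. The entries lie in $\{0,\pm1\}$ by the Murnaghan--Nakayama rule in type $A$, and by (U5) for non-degenerate symbols. A character with degenerate symbol is an almost character, so its Lusztig induction or restriction is computed in the Weyl groups. The Murnaghan--Nakayama rule in type $D$ \cite[\S\S10.3, 10.4]{GP00} gives a signed sum of distinct almost characters, whose symbols are degenerate or differ from a degenerate symbol in one entry. These belong to families of size one, so the entries are again $0$ or $\pm1$.

It remains to consider a block between two families of size greater than one. Write their symbols with the same, large, number of entries, and let $Z$ and $Z'$ be the multisets of entries for $\bM$ and $\bH$. By (U5) the block is zero unless $Z'$ arises from $Z$ by replacing an entry $y$ by $y+d$. In that case $y$ is determined by $Z$ and $Z'$. If $y+d\in Z$, only one row of a symbol can receive the new entry, so $\mu$ determines $\rho$ in (U5). If $y+d\notin Z$, it occurs only once in $Z'$, so $\rho$ determines $\mu$.
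\end{proof}

\begin{prop}\label{prop:commute}
Assume Hypothesis \ref{hyp} with $\bH$ classical. Let $\bL$ be a Levi subgroup of $\bK$ with $s\in\bL^*$, and put $\bM=C_{\bL^*}(s)$. Then $jR_\bL^\bK=R_\bM^\bH j$ on $\ZZ\cE(\bL^F,s)$.
\end{prop}

\begin{proof}
We use induction on $\dim\bK$ and may assume $\bL\neq\bK$. Put $A=R_\bM^\bH$ and $B=B_\bL^\bK=jR_\bL^\bK j^{-1}$. By \eqref{eq:J} and transitivity, $A\pi=B\pi$. Both maps commute with $\pi$, so also $\pi A=\pi B$.

Next we compare norms. For $\lambda\in\cE(\bL^F,s)$ the Mackey formula reads
\[\langle R_\bL^\bK\lambda,R_\bL^\bK\lambda\rangle=\sum_g\big\langle\sR^\bL_{\bL\cap{}^g\bL}\lambda,\ \sR^{{}^g\bL}_{\bL\cap{}^g\bL}{}^g\lambda\big\rangle,\]
where $g$ runs over the $\bL^{*F}$-double cosets in $\bK^{*F}$ for which $\bL^*\cap{}^g\bL^*$ contains a maximal torus. Split each term according to the Lusztig series of $\bL\cap{}^g\bL$. The sum then runs over the $\bL^{*F}\times\bL^{*F}$-orbits of pairs $(g,t)$ in which both $t$ and $g^{-1}tg$ are $\bL^{*F}$-conjugate to $s$.

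Each such orbit contains a pair $(h,s)$ with $h\in\bH^F$, and $h$ is unique up to $\bM^F\times\bM^F$. The centralizer of $s$ in $\bL^*\cap{}^h\bL^*$ is $\bM\cap{}^h\bM$, and one of these groups contains a maximal torus exactly when the other does. By the adjoint form of the induction hypothesis, the term indexed by $(h,s)$ equals
\[\big\langle\sR^\bM_{\bM\cap{}^h\bM}\,j\lambda,\ \sR^{{}^h\bM}_{\bM\cap{}^h\bM}{}^h(j\lambda)\big\rangle.\]
These are the terms of the Mackey formula for $\langle R_\bM^\bH j\lambda,R_\bM^\bH j\lambda\rangle$. Hence $\|A\|=\|B\|$. Lemmas \ref{lem:rigid} and \ref{lem:thin} now give $A=B$ whenever $\bM$ is elementary or $\bM=\bH$.

In general, choose an $F$-simple factor of $\bH$ not contained in $\bM$. In that factor $\bM$ has at least one general linear or unitary factor, possibly of degree one. Unipotent class functions of such factors are uniform. So $\mathbb Q\Uch(\bM)$ is spanned by the images of the maps $R_{\bM'}^\bM$, where $\bM'$ arises from $\bM$ on replacing these factors by maximal tori. Each $\bM'$ lies in an elementary Levi subgroup $\bM''$ of $\bH$.

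Put $\bL'^*=C_{\bK^*}(Z^\circ(\bM'))$ and $\bL''^*=C_{\bK^*}(Z^\circ(\bM''))$. The centralizers of $s$ in these groups are $\bM'$ and $\bM''$. Moreover $\bL'^*\le\bL^*\cap\bL''^*$ and $\bL''\ne\bK$. Induction and the elementary case give
\[B\,R_{\bM'}^\bM=B_{\bL'}^\bK=B_{\bL''}^\bK B_{\bL'}^{\bL''}=R_{\bM''}^\bH R_{\bM'}^{\bM''}=A\,R_{\bM'}^\bM.\]
Therefore $B=A$.
\end{proof}

\subsection{Degrees and automorphisms in unipotent series}

In this subsection $(\bM,\mu)$ is a unipotent $e$-cuspidal pair of a connected reductive group $\bH$, and $W=W_\bH(\bM,\mu)$. Let $\Phi_e^a$ be the order polynomial of $Z_e(\bM)$, and let $\zeta$ be a primitive $e$-th root of unity.

\begin{lem}\label{lem:degree}
If $\rho\in\Uch(\bH)$ and $m=\langle R_\bM^\bH\mu,\rho\rangle\ne0$, then
\[\rho(1)_\ell=|\bH^F:N_\bH(\bM,\mu)^F|_\ell\,\mu(1)_\ell\,|m|_\ell.\]
\end{lem}

\begin{proof}
Write $P_\bT(x)$ for the order polynomial of $\bT$. For $f\in\ZZ\Uch(\bH)$ put
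\[\delta_\bH(f)=\sum_\bT\frac{|\bT^F|}{|\bH^F|}\,\frac{\varepsilon_\bT\langle f,R_\bT^\bH1\rangle}{P_\bT(x)}\in\mathbb Q(x),\]
where $\bT$ runs over all maximal tori. By the definition of degree polynomials, $\varepsilon_\bH\delta_\bH(\rho)$ is $D_\rho$ divided by the part of the order polynomial of $\bH$ prime to $x$. Its value at $q$ is $\rho(1)/|\bH^F|_{p'}$.

Suppose $\langle\rho,R_\bT^\bH1\rangle\ne0$. Then $\rho$ has non-zero Lusztig restriction to $C_\bH(\bT_e)$, so by (U1) this group contains an $\bH^F$-conjugate of $\bM$. Hence $\Phi_e$ divides $P_\bT$ at most $a$ times, with equality exactly when $C_\bH(\bT_e)$ is conjugate to $\bM$. Also by (U1), $\sR_\bM^\bH\rho$ is $m$ times the sum of the $N_\bH(\bM)^F$-conjugates of $\mu$. Writing $[\,\cdot\,]$ for the coefficient of $(x-\zeta)^{-a}$ in the expansion at $\zeta$, we obtain
\[[\delta_\bH(\rho)]=\frac{[\delta_\bM(\sR_\bM^\bH\rho)]}{|N_\bH(\bM)^F:\bM^F|}=\frac m{|W|}\,[\delta_\bM(\mu)].\]
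The poles of $\delta_\bH(\rho)$ and $\delta_\bM(\mu)$ at $\zeta$ have order at most $a$, and by (U2) the second has order at least $a$. So both have order $a$, and $r=\delta_\bH(\rho)/\delta_\bM(\mu)$ satisfies
\begin{equation}\label{eq:residue}
r(\zeta)=m/|W|.
\end{equation}

By (U2), $r$ is a rational constant times a product of powers of $x$ and of factors $x-\xi$, where $\xi\ne\zeta$ is a root of unity. Take $\zeta\in\ZZ_\ell$ congruent to $q$ modulo $\ell$, or modulo $4$ if $\ell=2$. The $\ell$-adic valuation $v$ satisfies
\[v(\zeta-\xi)\le\frac1{\ell-1}<v(q-\zeta),\]
so $v(q-\xi)=v(\zeta-\xi)$. Thus $v(r(q))=v(r(\zeta))=v(m/|W|)$, which is the assertion.
\end{proof}

The proof shows that $a$ is the \emph{$\Phi_e$-defect} of $\rho$, that is, the multiplicity of $\Phi_e$ in the order polynomial of $\bH$ divided by $D_\rho$. If $\bM$ is a torus, comparing \eqref{eq:residue} for $\rho$ and for the trivial character gives
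\begin{equation}\label{eq:mult}
\langle R_\bM^\bH1,\rho\rangle=D_\rho(\zeta).
\end{equation}
This also holds for unipotent $\rho$ outside the series, since these have smaller defect.

\begin{prop}\label{prop:aut}
Some admissible bijection $\Irr(W)\to\cE(\bH^F,(\bM,\mu))$ is equivariant under $\Aut(\bH,F)_{(\bM,\mu)}$.
\end{prop}

\begin{proof}
We may take $\bH$ adjoint. The data decompose over its $F$-simple factors. It suffices to treat one factor in each orbit of the stabilizer, transport the result to the others and take the product. If $F$ permutes $k$ simple components cyclically, any automorphism can be multiplied by a power of $F$ so that it stabilizes the first. We then pass to that component, with $F^k$ and $e/\gcd(e,k)$ in place of $F$ and $e$. So let $\bH$ be simple.

Let $\sigma$ fix $(\bM,\mu)$. After multiplication by an element of $\bM^F$, it stabilizes a given maximally split torus $\bT$ of $\bM$. Suppose that it acts on $X(\bT)\otimes\mathbb R$ as a scalar, of either sign, times an element $w$ of the Weyl group. Then $w$ commutes with $F$ and has a representative $\dot w\in N_\bH(\bM)^F$. Since $\dot w^{-1}\sigma$ acts as a scalar, it centralizes $N_\bH(\bM)^F/\bM^F$. By (U3) it also fixes all unipotent characters of $\bM^F$ and $\bH^F$, because $-1$ lies in the Weyl groups of the types listed there. Thus $\dot w$ fixes $\mu$, and $\sigma$ acts trivially on both sets.

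As $F$ also acts trivially, only graph symmetries of split groups of type $D_{2n}$, $B_2$, $G_2$ and $F_4$ remain. We may assume $a>0$. Let $V$ be the $\zeta$-eigenspace of $q^{-1}F$ on the complexified cocharacter lattice of $Z_e(\bM)$. It has dimension $a$, the group $W$ acts faithfully on it, and $\sigma$ acts linearly. The pairs $(\bM,\mu)$ and the groups $W$ are described in \cite[\S3 and Tables]{BMM93}.

\smallskip
\emph{Type $D_{2n}$ with $n\ge3$.} Put $d=e/\gcd(e,2)$. The group $\bM$ has type $(q^d\mp1)^a.D_b$, possibly twisted, and the series consists of the characters whose $d$-core (for $e$ odd) or $d$-cocore (for $e$ even) is the symbol of $\mu$. Up to a scalar, a graph automorphism $\sigma$ is a signed permutation with an odd number of sign changes, and acts on $V$ by an element of $G(2d,1,a)$.

If the symbol of $\mu$ is non-degenerate, then $W=G(2d,1,a)$ and the series has no degenerate symbol. Both actions are then trivial. Otherwise $W=G(2d,2,a)$. The bijection of \cite{BMM93}, given by quotients of symbols, matches the pairs of characters fused in $G(2d,1,a)$ with the pairs labelled by degenerate symbols. It is therefore equivariant, provided that $\sigma$ acts on $V$ by an element outside $W$. If it did not, we could multiply by an element of $W$ and assume $\sigma$ trivial on $V$. Then $\sigma$ would fix the first $ad$ coordinates, induce the graph automorphism on $D_b$ with $b>0$, and move $\mu$.

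\smallskip
\emph{Types $B_2$, $G_2$, $D_4$, $F_4$.} If $a=1$, then $\sigma$ centralizes $W$. By the degrees in (U3), it also fixes all characters of $\Phi_e$-defect $1$, except in $F_4$ with $e=4$. There $\bM$ has type $B_2$ and $\mu$ has degree $\frac12x\Phi_4$, so no graph automorphism fixes $(\bM,\mu)$.

The cases with $a\ge2$ are as follows. The last column gives the character degree for each non-trivial orbit of the symmetry group on $\Irr(W)$.
\[\begin{array}{c|c|c|c|l}
\bH&e&\bM&W&\text{degrees}\\\hline
B_2,\ G_2&1,2&\text{torus}&W(B_2),\ W(G_2)&1\\
D_4&1,2&\text{torus}&W(D_4)&3,3\\
F_4&1,2&\text{torus}&W(F_4)&1,2,2,4,8,8,9\\
F_4&1,2&B_2&W(B_2)&1\\
D_4&4&\text{torus}&G(4,2,2)&1,1\\
F_4&3,6&\text{torus}&G_5&1,1,1,2,2,2\\
F_4&4&\text{torus}&G_8&\text{none}
\end{array}\]
In the first four rows the action is the usual one by diagram automorphisms of $W$. In the next two, the classes of reflecting lines are permuted like the corresponding Levi subgroups: the three classes of type $2A_1$, and the long and short $A_2$. This gives the action on linear characters. The nine characters of degree $2$ of $G_5$ are the linear twists of the invariant character afforded by $V$. All other non-linear characters of these two groups are determined by their degree and central character, and so are fixed. In the last row the image of $G_8$ in $\mathrm{PGL}(V)$ is octahedral, hence self-normalizing, so $\sigma$ acts as an inner automorphism.

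When $\bM$ is a torus, evaluating the polynomials of (U3) at $\zeta$ and omitting zeros gives, up to sign, exactly the last column. By \eqref{eq:mult} these values are the multiplicities of the non-trivial orbits in the series. In the fourth row the series contains the single orbit of $\Phi_e$-defect $2$. Its multiplicity is $\pm1$, since $W(B_2)$ has only one non-linear character. So the non-trivial orbits on the two sides can be matched admissibly, and by (U1) so can the fixed points.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}

\begin{lem}\label{lem:pairs}
Assume Hypothesis \ref{hyp} with $\bH$ classical. Then
\[(\bL,\lambda)\mapsto(\bM,\mu)=(C_{\bL^*}(s),J\lambda)\]
is a bijection from the $e$-cuspidal pairs of $\bK$ with $s\in\bL^*$ and $\lambda\in\cE(\bL^F,s)$ onto the unipotent $e$-cuspidal pairs of $\bH$. The map $J$ matches the corresponding series, and duality identifies $W_\bK(\bL,\lambda)$ with $W_\bH(\bM,\mu)$.
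\end{lem}

\begin{proof}
Let $\bL$ be $e$-split with $s\in\bL^*$, and let $\lambda\in\cE(\bL^F,s)$. Then $\bM=C_\bH(Z_e(\bL^*))$ is $e$-split in $\bH$. Let $\bL_1\le\bL$ be $e$-split. By Proposition \ref{prop:commute}, $\sR_{\bL_1}^\bL\lambda\ne0$ if and only if, after conjugation in $\bL^{*F}$, we have $s\in\bL_1^*$ and $\sR_{\bM_1}^\bM\mu\ne0$ for $\bM_1=C_{\bL_1^*}(s)$. Every $e$-split $\bM_1\le\bM$ has this form, and the smallest possible $\bL_1^*$ is $C_{\bL^*}(Z_e(\bM_1))$. Hence $\lambda$ is $e$-cuspidal if and only if $\mu$ is $e$-cuspidal and $Z_e(\bM)=Z_e(\bL^*)$. This gives the bijection, with inverse determined by $\bL^*=C_{\bK^*}(Z_e(\bM))$. The series correspond by Proposition \ref{prop:commute}.

The formula for $\bL^*$ shows that $N_\bH(\bM)^F$ normalizes $\bL^*$. So $N_\bH(\bM)^F/\bM^F$ is the stabilizer of the $\bL^{*F}$-class of $s$ in $N_{\bK^*}(\bL^*)^F/\bL^{*F}$. This stabilizer contains $W_\bK(\bL,\lambda)$. By the uniqueness of $J$, one of its elements fixes $\lambda$ exactly when it fixes $\mu$.
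\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $\Gamma$ be the semidirect product of the group of characters $\wh z$ with $\Aut(\bK,F)$. Multiplication by $\wh z$ commutes with Lusztig induction and restriction and with $\bK^F$-conjugation. So $\Gamma$ permutes the $e$-cuspidal pairs and their series, and $\wh z$ does not change the relative Weyl group. We let $\wh z$ act trivially on the characters of that group.

It suffices to construct, for one pair $(\bL,\lambda)$ in each $\Gamma$-orbit, a $\Gamma_{(\bL,\lambda)}$-equivariant bijection satisfying (ii). Transporting it along the orbit then gives (i) and (iii). Let $\lambda\in\cE(\bL^F,s)$, and consider $\gamma=\wh z\sigma\in\Gamma_{(\bL,\lambda)}$. Then $z\sigma^*(s)$ is $\bL^{*F}$-conjugate to $s$. Adjusting $\sigma^*$ by an element of $\bL^{*F}$, we may assume $z\sigma^*(s)=s$.

If $s$ is central in $\bK^*$, then $\gamma$ fixes $\wh s$. Multiplication by $\wh s^{-1}$ carries $(\bL,\lambda)$ and its series to a unipotent pair of $\bK$ and its series, and turns the action of $\gamma$ into that of $\sigma$. Proposition \ref{prop:aut} and Lemma \ref{lem:degree} give the result.

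Otherwise $\bH$ is classical by Lemma \ref{lem:classical}, and we take $(\bM,\mu)$ as in Lemma \ref{lem:pairs}. The automorphism $\sigma^*$ stabilizes $\bH$ and $\bM$. The uniqueness of $J$ gives $J\gamma=\sigma^*J$ on both $\cE(\bL^F,s)$ and $\cE(\bK^F,s)$, so $\sigma^*$ fixes $\mu$. With $\eta\mapsto\rho_\eta$ as in Proposition \ref{prop:aut}, the bijection
\[I^\bK_{(\bL,\lambda)}(\eta)=J^{-1}(\rho_\eta)\]
is therefore $\Gamma_{(\bL,\lambda)}$-equivariant. It satisfies (ii) by Lemma \ref{lem:degree} and by \eqref{eq:Jdeg}, applied to $\bL$ and to $\bK$.
\end{proof}

\begin{cor}\label{cor:partition}
For $\bK$ as in Theorem \ref{thm:A}, the series of the $\bK^F$-classes of $e$-cuspidal pairs partition $\Irr(\bK^F)$.
\end{cor}

\begin{proof}
A pair whose series meets $\cE(\bK^F,s)$ is conjugate to one with $\lambda\in\cE(\bL^F,s)$. Now apply (U1), using multiplication by $\wh s$ if $s$ is central and Lemma \ref{lem:pairs} otherwise.
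\end{proof}

\section{Character triples}\label{sec:triples}

\subsection{A criterion for block isomorphisms}

In this subsection $G\unlhd X$ are arbitrary finite groups, $E\le G$ is an $\ell$-subgroup, $U=N_X(E)$, $N=N_G(E)$, and $X=GU$. Let $\chi\in\Irr(G)$ be $X$-invariant and let $\psi\in\Irr(N)$ be $U$-invariant. By \cite[Definition 3.6]{Spa17}, the relation $(X,G,\chi)\sim_G(U,N,\psi)$ means that there are projective representations $\cP$ of $X$ and $\cP'$ of $U$, associated with $\chi$ and $\psi$, such that:
\begin{itemize}
\item[(a)] they have the same factor set $\alpha$ on $X/G=U/N$, and the same scalars on $C_X(G)$;
\item[(b)] for $G\le S\le X$ and every irreducible projective representation $\cQ$ of $S/G$ with factor set $\alpha^{-1}$, the block of $\cQ\otimes\cP'_{S\cap U}$ induces to the block of $\cQ\otimes\cP_S$.
\end{itemize}
The definition also requires $C_X(D)\le U$ for a defect group $D$ of $\bl(\psi)$. This is automatic here, because $E\le D$.

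Correcting by a linear character of Dade's ramification group \cite{Dad73} is a known device, see \cite[Lemma 3.2]{CS15} and \cite[Section 1]{Ruh22}. The next proof obtains that character directly.

\begin{lem}\label{lem:block}
Suppose that {\rm(a)} holds and that the values of $\alpha$ are roots of unity. If $\bl(\psi)^G=\bl(\chi)$ and $X/GC_X(G)$ is abelian, then $(X,G,\chi)\sim_G(U,N,\psi)$.
\end{lem}

\begin{proof}
Let $\Br:\ZZ X\to\ZZ C_X(E)$ be truncation. It is multiplicative modulo $\ell$ on $E$-invariant elements. Block induction to $S$ from a subgroup between $EC_S(E)$ and $N_S(E)$ amounts to composing central characters with $\Br$ \cite[Theorem 4.14]{Nav98}.

Call $c\in\ZZ X$ \emph{homogeneous} if it commutes with $G$ and is supported on one coset $\bar c\in X/G$. By Schur's lemma, $\cP(c)$ and $\cP'(\Br c)$ are then scalars $\omega(c)$ and $\omega'(c)$. Put $n=|X:G|$. The elements $c^n$ and $(\Br c)^n$ are central in $\ZZ G$ and $\ZZ N$, so both scalars are algebraic integers. Modulo the maximal ideal $\mathfrak p$ above $\ell$ that defines the blocks, we have
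\[\omega(c)\omega(c')\equiv\alpha(\bar c,\bar c')\,\omega(cc'),\qquad \omega'(c)\omega'(c')\equiv\alpha(\bar c,\bar c')\,\omega'(cc').\]
If $\bar c=1$, then $\omega(c)\equiv\omega'(c)$ because $\bl(\psi)^G=\bl(\chi)$. Taking $n$-th powers shows that, for every homogeneous $c$, we have $\omega(c)\equiv0$ exactly when $\omega'(c)\equiv0$.

On the homogeneous elements with $\omega(c)\not\equiv0$, the ratio $\omega'/\omega$ modulo $\mathfrak p$ is multiplicative, and it is trivial when $\bar c=1$. It therefore depends only on $\bar c$, and defines a linear character of a subgroup of $X/G$. By (a), this subgroup contains the image of $C_X(G)$ and the character is trivial there. Lift it to characteristic zero and extend it to a character $\nu$ of the abelian group $X/GC_X(G)$. Replacing $\cP$ by $\nu\cP$ preserves (a) and gives $\omega\equiv\omega'$.

Now take $S$ and $\cQ$ as in (b). Since $\cQ$ lifts to a finite central extension of $S/G$, we may assume that its entries are $\mathfrak p$-integral. Write a class sum $c$ of $S$ as a sum of homogeneous elements $c_i$. The scalars by which $c$ acts in $\cQ\otimes\cP$ and $\Br c$ acts in $\cQ\otimes\cP'$ are given by $\sum_i\omega(c_i)\cQ(\bar c_i)$ and $\sum_i\omega'(c_i)\cQ(\bar c_i)$. These are congruent, which proves (b).
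\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}

We return to the notation of Theorem \ref{thm:B}. We need four known results, all of which also enter the proof in \cite{Ros22}.
\begin{itemize}
\item Restriction from $\wt G$ to $G$, and from $\wt\bL^F$ to $\bL^F$, is multiplicity free, and Lusztig induction commutes with the corresponding ordinary inductions \cite[Theorem 1.7.15, Corollary 3.3.25]{GM20}.
\item The group $E=Z^\circ(\bL)^F_\ell$ satisfies $C_\bG^\circ(E)=\bL$ and $C_G(E)=\bL^F$ \cite[Propositions 13.16, 13.19]{CE04}. In particular $Y_\bL=N_Y(E)$.
\item Non-conjugate $e$-cuspidal pairs of $\bG$ have disjoint series, and $\cE(G,(\bL,\lambda))$ lies in the block $\bl(\lambda)^G$ \cite[Theorem A]{Ros24}.
\item The relation $\sim_G$ depends only on the automorphisms that the overgroups induce on $G$ \cite[Theorem 5.3]{Spa17}. So we may work with $Y$ in place of $X$.
\end{itemize}

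\begin{proof}[Proof of Theorem \ref{thm:B}]
After conjugating by $\wt\bL^F$, we may assume that $\lambda$ satisfies (G) and (L). Put $\cG=\cE(G,(\bL,\lambda))$, $\cN=\Irr(N\mid\lambda)$ and $A=Y_{(\bL,\lambda)}$.

\smallskip
\emph{Step 1: a bijection for $\wt G$.} For $\wt\chi\in\Irr(\wt G)$, Frobenius reciprocity gives
\begin{equation}\label{eq:reciprocity}
\sum_{\chi\text{ under }\wt\chi}\langle\chi,R_\bL^\bG\lambda\rangle=\sum_{\wt\lambda\text{ over }\lambda}\langle\wt\chi,R_{\wt\bL}^{\wt\bG}\wt\lambda\rangle.
\end{equation}
The characters $\wt\lambda$ form one $\cK$-orbit. If they are $e$-cuspidal, then the non-zero terms on the right come from conjugate pairs by Corollary \ref{cor:partition}, so they are equal and cannot cancel.

Apply this remark first inside $\wt\bL$, to some $\wt\lambda$ over $\lambda$ and an $e$-cuspidal pair whose series contains it. If the Levi subgroup of that pair were proper, the left side of the corresponding identity would vanish, since the conjugates of $\lambda$ are $e$-cuspidal. So the characters $\wt\lambda$ are indeed $e$-cuspidal. The non-zero terms on the left of \eqref{eq:reciprocity} are also equal, by disjointness of series in $G$. Hence $\Irr(\wt G\mid\cG)$ is the union of the series $\cE(\wt G,(\wt\bL,\wt\lambda))$ with $\wt\lambda$ over $\lambda$.

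On the pairs $(\wt\lambda,\eta)$, with $\wt\lambda\in\Irr(\wt\bL^F)$ $e$-cuspidal and $\eta\in\Irr(\wt N_{\wt\lambda}/\wt\bL^F)$, consider the maps
\[(\wt\lambda,\eta)\mapsto I^{\wt\bG}_{(\wt\bL,\wt\lambda)}(\eta)\qquad\text{and}\qquad(\wt\lambda,\eta)\mapsto(\Lambda(\wt\lambda)\eta)^{\wt N}.\]
Both are $(Y_\bL\ltimes\cK)$-equivariant. The fibres of both are the $\wt N$-orbits, by Corollary \ref{cor:partition} and by Clifford theory. They induce an $(A\ltimes\cK)$-equivariant bijection
\[\wt\Omega:\Irr(\wt G\mid\cG)\to\Irr(\wt N\mid\cN).\]
It preserves defects by Theorem \ref{thm:A}(ii). Corresponding characters lie over the same character of $Z(\wt G)$, namely the one under $\wt\lambda$.

\smallskip
\emph{Step 2: descent to $G$.} If $y\in Y$ maps an element of $\cG$ into $\cG$, then $y\in GA$ by disjointness of series. If $y\in Y_\bL$ maps an element of $\cN$ into $\cN$, then $y\in NA$ by Clifford's theorem. Since $A\cap\wt G=\wt N_\lambda$, we obtain $A$-equivariant bijections of orbit sets
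\[\cG/\wt N_\lambda\ \longleftrightarrow\ \Irr(\wt G\mid\cG)/\cK\ \longleftrightarrow\ \Irr(\wt N\mid\cN)/\cK\ \longleftrightarrow\ \cN/\wt N_\lambda.\]
For each $A$-orbit on these sets, choose $\chi$ and $\psi$ in corresponding $\wt N_\lambda$-orbits, as in (G) and (L). Choose $\wt\chi$ over $\chi$. Then $\wt\psi=\wt\Omega(\wt\chi)$ lies over $\psi$.

By multiplicity freeness and (i), $\wt\chi$ and $\wt\psi$ are induced from extensions $\wh\chi\in\Irr(\wt G_\chi)$ of $\chi$ and $\wh\psi\in\Irr(\wt N_\psi)$ of $\psi$. Their stabilizers in $\cK$ are $\Irr(\wt G/\wt G_\chi)$ and $\Irr(\wt G/G\wt N_\psi)$. These coincide, so $\wt G_\chi=G\wt N_\psi$. It follows that $\chi$ and $\psi$ have the same defect.

Put $U=Y_{\bL,\psi}$. As $\wt N_\lambda A_\chi=\wt N_\lambda A_\psi$, the groups $Y_\chi=GA_\chi$ and $U=NA_\psi$ have the same image in $\cA=Y/\wt G$. By (G) and (L) this says $G\cA_\chi=G(G\cA)_{\bL,\psi}$. Therefore $Y_\chi=GU$ and $U=Y_{\bL,\chi}$. In particular $A_\chi=A_\psi$, and $\Omega(\chi^y)=\psi^y$ for $y\in A$ defines an equivariant, defect preserving bijection $\cG\to\cN$.

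\smallskip
\emph{Step 3: the character triples.} It suffices to treat the chosen $\chi$ and $\psi$. Extend a representation affording $\chi$ to a representation $\mathcal D$ of $\wt G_\chi$ affording $\wh\chi$, and to a representation $\mathcal D'$ of $G\cA_\chi$. Following \cite[Lemma 2.11]{Spa12}, put $\cP(gy)=\mathcal D(g)\mathcal D'(y)$ for $g\in\wt G_\chi$ and $y\in G\cA_\chi$. Its factor set is
\[\alpha(g_1y_1,g_2y_2)=\kappa_{y_1}(g_2),\]
where $\kappa_y\in\Irr(\wt G_\chi/G)$ is defined by $\wh\chi=\wh\chi^y\kappa_y$. Using (L), define $\cP'$ on $U$ and characters $\kappa'_y$ in the same way.

Each coset of $G$ in $G\cA_\chi$ contains some $y\in A_\chi$. For such $y$ and for $\kappa\in\cK$, the Clifford correspondence and the equivariance of $\wt\Omega$ give
\[\kappa\text{ extends }\kappa_y\iff\wt\chi=\wt\chi^y\kappa\iff\wt\psi=\wt\psi^y\kappa\iff\kappa\text{ extends }\kappa'_y.\]
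So the two factor sets agree. The scalars on $C_Y(G)=Z(\wt G)$ agree by Step 1. Thus (a) holds.

Finally, $\Br$ maps the centre of $\ZZ G$ to $N$-invariant elements of $\ZZ\bL^F$, on which the central characters of $\psi$ and $\lambda$ coincide. Hence $\bl(\psi)^G=\bl(\lambda)^G=\bl(\chi)$. The group $Y_\chi/GC_Y(G)$ embeds in the stabilizer of this block in $\Out(G)$, which is abelian by hypothesis. Lemma \ref{lem:block} now yields $(Y_\chi,G,\chi)\sim_G(Y_{\bL,\chi},N,\psi)$.
\end{proof}

\begin{thebibliography}{BMM93}\small

\bibitem[BM11]{BM11} C.~Bonnaf\'e and J.~Michel, Computational proof of the Mackey formula for $q>2$, \emph{J. Algebra} 327 (2011).

\bibitem[BMM93]{BMM93} M.~Brou\'e, G.~Malle and J.~Michel, Generic blocks of finite reductive groups, \emph{Ast\'erisque} 212 (1993).

\bibitem[BR23]{BR23} J.~Brough and L.~Ruhstorfer, Equivariant character bijections and the Alperin--McKay conjecture, arXiv:2307.14730.

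\bibitem[Car85]{Car85} R.~W.~Carter, \emph{Finite groups of Lie type: conjugacy classes and complex characters}, Wiley, 1985.

\bibitem[CE99]{CE99} M.~Cabanes and M.~Enguehard, On blocks of finite reductive groups and twisted induction, \emph{Adv. Math.} 145 (1999).

\bibitem[CE04]{CE04} M.~Cabanes and M.~Enguehard, \emph{Representation theory of finite reductive groups}, Cambridge University Press, 2004.

\bibitem[Cot26]{Cot26} S.~Cotner, Base change and the Mackey formula in Deligne--Lusztig theory, arXiv:2609.22331.

\bibitem[CS13]{CS13} M.~Cabanes and B.~Sp\"ath, Equivariance and extendibility in finite reductive groups with connected center, \emph{Math. Z.} 275 (2013).

\bibitem[CS15]{CS15} M.~Cabanes and B.~Sp\"ath, On the inductive Alperin--McKay condition for simple groups of type A, \emph{J. Algebra} 442 (2015).

\bibitem[Dad73]{Dad73} E.~C.~Dade, Block extensions, \emph{Illinois J. Math.} 17 (1973).

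\bibitem[DM90]{DM90} F.~Digne and J.~Michel, On Lusztig's parametrization of characters of finite groups of Lie type, \emph{Ast\'erisque} 181--182 (1990).

\bibitem[Eng13]{Eng13} M.~Enguehard, Towards a Jordan decomposition of blocks of finite reductive groups, arXiv:1312.0106.

\bibitem[FS86]{FS86} P.~Fong and B.~Srinivasan, Generalized Harish-Chandra theory for unipotent characters of finite classical groups, \emph{J. Algebra} 104 (1986).

\bibitem[GM20]{GM20} M.~Geck and G.~Malle, \emph{The character theory of finite groups of Lie type: a guided tour}, Cambridge University Press, 2020.

\bibitem[GP00]{GP00} M.~Geck and G.~Pfeiffer, \emph{Characters of finite Coxeter groups and Iwahori--Hecke algebras}, Oxford University Press, 2000.

\bibitem[Lus84]{Lus84} G.~Lusztig, \emph{Characters of reductive groups over a finite field}, Princeton University Press, 1984.

\bibitem[Mal07]{Mal07} G.~Malle, Height 0 characters of finite groups of Lie type, \emph{Represent. Theory} 11 (2007).

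\bibitem[Mal20]{Mal20} G.~Malle, The decomposition of Lusztig induction in classical groups, \emph{J. Algebra} 558 (2020).

\bibitem[Nav98]{Nav98} G.~Navarro, \emph{Characters and blocks of finite groups}, Cambridge University Press, 1998.

\bibitem[Ros22]{Ros22} D.~Rossi, Inductive local-global conditions and generalized Harish-Chandra theory, arXiv:2204.10301, version of April 2022.

\bibitem[Ros24]{Ros24} D.~Rossi, Counting conjectures and $e$-local structures in finite reductive groups, \emph{Adv. Math.} 436 (2024); arXiv:2204.00428.

\bibitem[Ruh22]{Ruh22} L.~Ruhstorfer, Jordan decomposition for the Alperin--McKay conjecture, \emph{Adv. Math.} 394 (2022); arXiv:2010.04499.

\bibitem[Sp\"a12]{Spa12} B.~Sp\"ath, Inductive McKay condition in defining characteristic, \emph{Bull. Lond. Math. Soc.} 44 (2012).

\bibitem[Sp\"a17]{Spa17} B.~Sp\"ath, A reduction theorem for Dade's projective conjecture, \emph{J. Eur. Math. Soc.} 19 (2017).

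\end{thebibliography}
\end{document}
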